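# A short proof of Moriwaki's sharp slope inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Moriwaki's inequality $(8g+4)\lambda\ge g\delta_0+\sum 4i(g-i)\delta_i$ for all generically smooth semistable fibrations in characteristic zero. The idea is to divide a suitable local basis of differentials by its forced vertical zeros before taking the kernel of the evaluation map. Each separating node then contributes an independent term to an elementary intersection computation.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic $0$. Let $f:X\to Y$ be a generically smooth semistable fibration of genus $g\ge2$ from a smooth projective surface to a smooth projective curve over $k$. Put
$$\omega=\omega_{X/Y},\qquad E=f_*\omega,\qquad \lambda=\deg E .$$

A node of a fibre is *separating* if the partial normalization at it is disconnected. It then cuts the fibre into two connected curves, its *sides*, and its *type* is the smaller of their arithmetic genera. All other nodes have type $0$. Let $\delta_i$ be the total number of nodes of type $i$.

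**Theorem (Moriwaki).**
$$(8g+4)\lambda\ \ge\ g\,\delta_0+\sum_{i=1}^{\lfloor g/2\rfloor}4i(g-i)\,\delta_i .$$

### Previous results

Cornalba–Harris [CH] and Xiao [X] proved that $(8g+4)\lambda\ge g\sum_i\delta_i$. I know of the following proofs of the sharp inequality.

* Moriwaki [M1, Theorem 1.1] proved it when each fibre of the stable model has at most one separating node. He applies Bogomolov's inequality to a modification of $\ker(f^*E\to\omega)$. The modification is constructed over the Hilbert scheme of stable curves, using a description of canonical base loci and two successive elementary transformations. Its Chern classes are computed by Grothendieck–Riemann–Roch.
* Moriwaki [M2, Theorem D] removed the restriction on the fibres. For this he proved a relative Bogomolov inequality over bases of any dimension, together with a weak positivity theorem on $\overline{\mathcal M}_g$.
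* Yamaki [Y] later gave a direct proof for fibred surfaces. I did not have its text at hand and make no detailed comparison with it.
* The theorem follows from Zhang's formula for the height of the Gross–Schoen cycle [Z], the nonnegativity of that height, and Cinkir's inequality for metrized graphs [Ci]; see [dJS, §1]. It also follows from the work of Hain–Reed [HR] and positivity results in asymptotic Hodge theory [BP, BHJ].

### What is new

The contribution of this note is the proof. We keep Moriwaki's idea of applying Bogomolov's inequality to a kernel bundle. We replace the treatment of the singular fibres, which is the main work in [M1].

Suppose a fibre consists of smooth curves $A$ and $A'$, of genera $i$ and $j$, meeting in one point. Then $E$ has a local basis in which $i$ differentials vanish on $A'$ and $j$ vanish on $A$. Near this fibre, evaluation therefore extends to a map
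$$G=\mathcal O(A')^{\oplus i}\oplus\mathcal O(A)^{\oplus j}\longrightarrow\omega .$$
We take the kernel of this map. Since $G$ is a sum of line bundles near the fibre, its Chern character can be read off. A dimension count (Lemma 3) gives such a basis for every nodal fibre.

The proof uses no moduli space, base locus analysis on singular fibres, Grothendieck–Riemann–Roch computation, weak positivity or Hodge theory. It gives the unrestricted inequality of [M2], and hence that of [M1].

Besides Riemann–Roch and duality, we use three textbook facts:

* Noether's formula: $\omega^2=12\lambda-\sum_i\delta_i$.
* Zariski's lemma: $V^2\le0$ for every divisor $V$ supported in fibres.
* In characteristic $0$, symmetric powers of a semistable bundle on a smooth projective curve are semistable. They are summands of tensor powers, so this follows from [HL, Theorem 3.1.4].

We write $F$ for the class of a fibre and $\equiv$ for numerical equivalence.

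## 2. Two classical lemmas

Both lemmas are known. We include proofs so that the whole argument is on the page. The first is due to Paranjape–Ramanan [PR], and we prove it by the base-point-free pencil trick, as in [Be].

**Lemma 1.** *Let $C$ be a smooth projective curve of genus $g\ge2$. Then $M_C=\ker\big(H^0(\omega_C)\otimes\mathcal O_C\to\omega_C\big)$ is semistable.*

*Proof.* The bundle $M_C$ has rank $g-1$ and slope $-2$. The line bundles $\omega_C(x-D)$, with $x\in C$ and $D$ effective of degree $g-2$, form a family of dimension at most $g-1$. Choose $H\in\operatorname{Pic}^{g+1}(C)$ outside this family. Then $h^1(H(-x))=0$ for all $x$. Hence $h^1(H)=0$, and $|H|$ is a base-point-free pencil.

Tensor the sequence $0\to H^{-1}\to H^0(H)\otimes\mathcal O_C\to H\to0$ with $\omega_C$. This gives
$$H^0(M_C\otimes H)=\ker\big(H^0(\omega_C)\otimes H^0(H)\to H^0(\omega_C\otimes H)\big)\cong H^0(\omega_C\otimes H^{-1})=0 .$$
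So every subbundle $M'\subset M_C$ satisfies $0\ge\chi(M'\otimes H)=\deg M'+2\operatorname{rk}M'$. ∎

For a vector bundle $M$ of rank $r$ on $X$, put
$$\Delta(M)=2rc_2(M)-(r-1)c_1(M)^2=c_1(M)^2-2r\operatorname{ch}_2(M).$$
The second lemma is the fibrewise form of Bogomolov's inequality. The argument is Bogomolov's [Bo]; compare [M2, §2].

**Lemma 2.** *If $M$ is semistable on the smooth fibres of $f$, then $\Delta(M)\ge0$.*

*Proof.* The bundle $S_n=\operatorname{Sym}^{rn}M\otimes(\det M)^{-n}$ is semistable of degree $0$ on the smooth fibres. Fix a smooth ample curve $T\subset X$ with $T\cdot F>2g-2$. Then $S_n(-T)$ and $S_n^\vee(K_X-T)$ are semistable of negative degree on the smooth fibres, so they have no nonzero global sections. By Serre duality,
$$\chi(S_n)\le h^0(S_n)+h^0(S_n^\vee(K_X))\le h^0(S_n|_T)+h^0(S_n^\vee(K_X)|_T)=O(n^r).$$
The last bound holds because each term counts sections of the $n$-th power of a line bundle, up to a fixed twist, on one of the $r$-dimensional varieties $\mathbb P(M|_T)$ and $\mathbb P(M^\vee|_T)$.

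On the other hand, $\chi(S_n)=\chi(\mathbb P(M),N^n)$ for $N=\mathcal O(r)\otimes(\det M)^{-1}$. This is a polynomial in $n$ whose coefficient of $n^{r+1}$ is $c_1(N)^{r+1}/(r+1)!$. Therefore, with $c_i=c_i(M)$,
$$0\ge c_1(N)^{r+1}=r^{r+1}(c_1^2-c_2)-(r+1)r^rc_1^2+\tbinom{r+1}{2}r^{r-1}c_1^2=-\tfrac12r^r\Delta(M).\qquad∎$$

## 3. A basis of differentials with prescribed vertical zeros

Let $C=f^{-1}(y)$ be a singular fibre. Cutting $C$ at all its separating nodes breaks it into connected subcurves, which we call *blocks*. The blocks are the vertices of a tree whose edges are the separating nodes. Their arithmetic genera $g_B$ add up to $g$.

Let $d$ denote distance in this tree. For a block $R$, define a divisor and a line bundle on $X$ by
$$D_R=\sum_B d(R,B)\,B=\sum_{e}(\text{the side of $e$ not containing }R),\qquad L_R=\omega(-D_R),$$
where $e$ runs over the separating nodes of $C$.

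For $B\ne R$, let $p_B\in B$ be the separating node leading towards $R$. Then
$$L_R|_R\cong\omega_R,\qquad L_R|_B\cong\omega_B(2p_B)\quad(B\ne R).\tag{1}$$
Indeed, $\omega|_B\cong\omega_B(\sum p)$, where $p$ runs over the separating nodes of $C$ lying on $B$. Since $\mathcal O(C)|_B$ is trivial, we may replace $-D_R$ by $d(R,B)\,C-D_R$. This divisor contains no component of $B$. It cuts out $p_B$ with coefficient $+1$ and every other $p$ with coefficient $-1$. When $B=R$, all the coefficients are $-1$.

**Lemma 3.**

(a) *Near $y$, the bundle $E$ has a basis consisting of $g_R$ sections of $L_R\subset\omega$ for each block $R$.*

(b) *If $g_R>0$, then $L_R$ has nonnegative degree on every component of $C$.*

*Proof.* (a) Fix $R$, and order the blocks by nondecreasing distance from $R$. Let $B\ne R$. A section of $L_R|_C$ that vanishes on all blocks preceding $B$ vanishes at $p_B$. By (1), its restriction to $B$ lies in $H^0(\omega_B(p_B))$, which has dimension $g_B$ by Riemann–Roch. Going through the blocks in order, we obtain
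$$\dim\ker\big(H^0(L_R|_C)\to H^0(L_R|_R)\big)\le\sum_{B\ne R}g_B=g-g_R .$$

The sheaf $f_*L_R$ is locally free of rank $g$. Its fibre at $y$ injects into $H^0(L_R|_C)$, because a section vanishing on $C$ is divisible by a local parameter at $y$. So over a neighbourhood of $y$ there are $g_R$ sections of $L_R$ whose restrictions to $R$ are linearly independent.

As sections of $\omega$, they remain independent on $R$, and they vanish on all other blocks. Letting $R$ vary, we get $g$ sections of $\omega$ with independent restrictions to $C$. By Nakayama's lemma they form a basis of $E$ near $y$.

(b) In a reducible block, each component meets the rest of the block in at least two points. Hence $\omega_B$ has nonnegative degree on every component of $B$, unless $B\cong\mathbb P^1$. In that case $B\neq R$, and $\omega_B(2p_B)$ has degree $0$. Now apply (1). ∎

## 4. Proof of the theorem

From now on, $R$ runs over the blocks of all singular fibres, and $e$ runs over all separating nodes.

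**Step 1. Enlarge $f^*E$.** Near a singular fibre $C$, the basis of Lemma 3(a) gives an inclusion
$$f^*E=\bigoplus_{R\subset C}\mathcal O^{\oplus g_R}\ \subset\ \bigoplus_{R\subset C}\mathcal O(D_R)^{\oplus g_R},$$
which is an equality away from $C$. Gluing these enlargements to $f^*E$ gives a vector bundle $G\supset f^*E$ on $X$ with
$$G/f^*E\cong\bigoplus_R\big(\mathcal O(D_R)/\mathcal O\big)^{\oplus g_R}.$$
Hence
$$c:=c_1(G)\equiv\lambda F+\sum_Rg_RD_R,\qquad 2\operatorname{ch}_2(G)=\sum_Rg_RD_R^2.\tag{2}$$
The basis elements attached to $R$ vanish along $D_R$. So the evaluation map $f^*E\to\omega$ extends to a map $G\to\omega$.

**Step 2. Apply Bogomolov's inequality to the kernel.** The map $G\to\omega$ is surjective along the smooth fibres. Thus there is an exact sequence
$$0\to M\to G\to I_Z\otimes L\to0,\qquad L=\omega(-V),$$
where $V$ is an effective divisor and $Z$ is a finite subscheme, both supported in singular fibres. The kernel $M$ is reflexive on a smooth surface, so it is locally free, of rank $g-1$. It restricts to $M_C$ on each smooth fibre $C$. By Lemmas 1 and 2, $\Delta(M)\ge0$.

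The sequence gives
$$c_1(M)=c-L,\qquad 2\operatorname{ch}_2(M)=2\operatorname{ch}_2(G)-L^2+2\operatorname{length}Z .$$
Therefore
$$0\le\Delta(M)\le gL^2-2L\cdot c+c^2-2(g-1)\operatorname{ch}_2(G).$$

Replacing $L$ by $\omega$ increases the right side by $2(g\omega-c)\cdot V-gV^2$, and this quantity is nonnegative. Indeed, $V^2\le0$ by Zariski's lemma. For a component $\Gamma$ of a singular fibre $C$, (2) and Lemma 3(b) give
$$(g\omega-c)\cdot\Gamma=\sum_{R\subset C}g_R\,(L_R\cdot\Gamma)\ge0 .$$
We conclude that
$$0\le g\,\omega^2-2\,\omega\cdot c+c^2-2(g-1)\operatorname{ch}_2(G).\tag{3}$$

**Step 3. Compute.** Let $A_e$ and $A_e'$ be the sides of $e$, of genera $i_e$ and $j_e=g-i_e$. From $A_e+A'_e\equiv F$, $A_e\cdot A'_e=1$ and adjunction, we get
$$A_e^2=A_e'^2=-1,\qquad \omega\cdot A_e=2i_e-1,\qquad \omega\cdot A'_e=2j_e-1 .$$

Sides of distinct nodes have intersection number zero. Indeed, some side of the first node is disjoint from some side of the second, and switching a side only changes the sign of the intersection number.

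Each $D_R$ is a sum of sides, one for each separating node in its fibre. So (2) becomes
$$c\equiv\lambda F+\sum_e(j_eA_e+i_eA_e'),\qquad 2\operatorname{ch}_2(G)=-\sum_e g .$$
It follows that
$$\omega\cdot c=(2g-2)\lambda+\sum_e(4i_ej_e-g),\qquad c^2=-\sum_e(i_e-j_e)^2=\sum_e(4i_ej_e-g^2).$$

Substituting into (3), and then using Noether's formula, we obtain
$$0\le g\,\omega^2-4(g-1)\lambda-\sum_e(4i_ej_e-g)=(8g+4)\lambda-g\delta_0-\sum_{i=1}^{\lfloor g/2\rfloor}4i(g-i)\delta_i .\qquad∎$$

## 5. The formulation on moduli space

In this section $\lambda$ and $\delta_i$ denote the usual classes on the stack $\overline{\mathcal M}_g$.

**Corollary.** *The class $(8g+4)\lambda-g\delta_0-\sum_{i\ge1}4i(g-i)\delta_i$ has nonnegative degree on every complete irreducible curve in $\overline{\mathcal M}_g$ that meets $\mathcal M_g$.*

*Proof.* Some smooth finite cover $Y$ of the curve carries a corresponding family of stable curves. The minimal resolution of its total space is a semistable fibration, and its invariants $\lambda,\delta_i$ are the degrees of these classes on $Y$. Apply the theorem. ∎

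**Remark.** In the arXiv version of [M1], Theorem 1.1 is restated for "all complete curves" in the locus $\overline{\mathcal M}{}^0_g$ of stable curves with at most one separating node. This restatement must be read with that paper's standing assumption of generic smoothness. For $g\ge3$ it can fail on curves contained in the boundary, as the following example shows.

Take the universal curve over $\overline{\mathcal M}_{0,4}\cong\mathbb P^1$. Its four sections have self-intersection $-1$. Glue the first two sections together, and attach a fixed smooth two-pointed curve of genus $g-2$ along the other two.

The three degenerate fibres each acquire one extra node. One of these has type $1$ and the other two have type $0$. Thus the family lies in $\overline{\mathcal M}{}^0_g$ and has
$$\lambda=0,\qquad\delta_0=-4+2=-2,\qquad\delta_1=1 .$$
The class of the corollary has degree $4-2g<0$ on it.
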